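\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\F{\mathbb{F}_p}
\def\A{\mathcal{A}}
\def\E{\mathcal{E}}
\def\PP{\mathcal{P}}
\def\B{\mathbb{B}}
\def\I{\mathbb{I}}
\def\Sph{\mathbb{S}}
\def\Syn{{\rm Syn}}
\def\Ext{{\rm Ext}}
\def\tmf{{\rm tmf}}
\def\mm{/\!\!/}

\title{On vanishing lines in Adams spectral sequences\\
based on $\tmf$ and $BP\langle n\rangle$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study vanishing lines in Adams spectral sequences based on non-flat
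connective ring spectra such as $ko$, $\tmf$ and $BP\langle n\rangle$.
For such a ring spectrum of height $n$ at a prime $p$, we prove that a
fixed finite page has a vanishing line of slope $1/(2p^{n+1}-2)$ for all
connective spectra at once. We also determine the least possible slope
for every finite spectrum. For $\tmf$ at the prime $2$ this slope is
$1/14$, both for the sphere and for the type $2$ spectrum $Z$. This
proves a stronger form of the Vanishing Line Conjecture of Beaudry,
Behrens, Bhattacharya, Culver and Xu.
\end{abstract}

\section{Introduction}

Adams resolutions based on connective ring spectra of small height have
been a basic tool for the study of periodic homotopy groups since the
works of Mahowald~\cite{Mahowald} and Lellmann--Mahowald~\cite{LM} on
$ko$, Gonz\'alez~\cite{Gonzalez} on $BP\langle 1\rangle$, and
Beaudry--Behrens--Bhattacharya--Culver--Xu~\cite{BBBCX} on $\tmf$.
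These ring spectra are not flat, so the $E_2$-page has no description
as the cohomology of a Hopf algebroid of co-operations. Much of the
control that one has over it comes from vanishing lines.

At height one, there is Mahowald's line of slope $1/5$ for $ko$, and
Gonz\'alez's line of slope $1/(p^2-p-1)$ for $BP\langle1\rangle$ at an
odd prime $p$. At height two, the authors of \cite{BBBCX} studied the
$\tmf$-based Adams spectral sequence of the $2$-local type $2$ spectrum
$Z$ of Bhattacharya--Egger~\cite{BE}. They found a vanishing line of
slope $1/11$. Their Vanishing Line Conjecture
\cite[Conj.~9.4.2]{BBBCX} states that some finite page of this spectral
sequence has a vanishing line of slope $1/13$.

The closest result that we know is due to Burklund
\cite[Appendix~B]{BHS}. He bounded the $BP\langle n\rangle$-Adams
filtration of a nonzero element in stem $k$ by $k/(2p^{n+1}-2)+o(k)$,
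and he gave evidence for the conjecture in \cite[Remark~B.12]{BHS}. A
bound of this kind concerns the $E_\infty$-page and does not limit the
length of differentials. In this paper we bound that length, at all
heights and primes.

Let $\A$ be the mod $p$ Steenrod algebra. We call a connective
$p$-local ring spectrum $R$ of finite type \emph{admissible of height
$n$} if its cohomology is nonzero and has a finite filtration whose
quotients are even suspensions of $\A\mm\A(n)$. Examples are
$BP\langle n\rangle$, and $ko$ and $\tmf$ at the prime $2$.

\begin{introtheorem}[cf.~Theorem~\ref{thm:main}]
For every prime $p$ and every $n\ge0$ there are integers $r$ and $c$
with the following property. If $R$ is admissible of height $n$ and $X$
is any connective $p$-local spectrum, then the $R$-based Adams spectral
sequence of $X$ satisfies
\[ E_r^{s,t}(X)=0\qquad\mbox{for}\quad t-s<(2p^{n+1}-2)s-c. \]
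\end{introtheorem}

Next, we show that the least slope for a finite spectrum depends only
on its type and on the height of $R$.

\begin{introtheorem}[cf.~Theorem~\ref{thm:sharp}]
Let $R$ be admissible of height $n$ and let $X$ be a finite $p$-local
spectrum of type $h$. The least slope of a vanishing line on a finite
page of the $R$-based Adams spectral sequence of $X$ is
\[ \frac{1}{2p^{\max(h,\,n+1)}-2}. \]
\end{introtheorem}

As a special case we obtain the conjecture.

\begin{introtheorem}[cf.~Corollary~\ref{cor:tmf}]
At the prime $2$, the $\tmf$-based Adams spectral sequences of $Z$ and
of the sphere have vanishing lines of slope $1/14$ on a finite page,
and no finite page has one of smaller slope. In particular, the
Vanishing Line Conjecture holds.
\end{introtheorem}

Following Hopkins--Palmieri--Smith~\cite{HPS}, we first replace the
sphere by a finite complex $F$ of the kind constructed by J.~Smith. This
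complex has a resolution by wedges of copies of $BP$ whose connectivity
grows quickly. To compare that resolution with the $R$-based one, we use
the chromatic resolution of Miller--Ravenel--Wilson~\cite{MRW}, formed
in Pstr\k{a}gowski's synthetic spectra~\cite{Pstragowski} so that it
records the mod $p$ Adams filtration. Localizing with the Adams
filtration retained goes back to Miller~\cite{Miller}. On each of the
first $n+1$ chromatic layers, the map $BP\to BP\otimes R$ splits. The
remaining part has a vanishing line of the required slope, and its
$R$-homology vanishes in positive Adams filtration. This decomposition
plays the role of the separation into periodic and Eilenberg--Mac~Lane
summands in \cite{LM} and \cite{BBBCX}, but it needs no computation of
co-operations. For $F$ the line appears on the $E_{n+2}$-page. The
passage from $F$ to the sphere uses the thick subcategory theorem, and
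we do not obtain explicit values of $r$ and $c$.

We fix notation in \S\ref{sec:notation}. In \S\ref{sec:resolution} we
recall formal properties of vanishing lines, study admissible ring
spectra, and construct the resolution of $F$. In \S\ref{sec:synthetic}
we define the chromatic layers of a synthetic spectrum and bound their
homotopy groups. The three theorems are proved in \S\ref{sec:main}.
Finally, \S\ref{sec:proof} contains the proof of the splitting, which is
stated as Proposition~\ref{prop:split}.

\section{Notation}
\label{sec:notation}

We fix a prime $p$ and an integer $n\ge0$, and put
\[ d_i=2p^i-2,\qquad d=d_{n+1},\qquad c_0=\sum_{j=0}^n(d_j+1). \]

All spectra are $p$-local. We write $\otimes$ for the smash product, $S$
for the sphere, and $S_p$ for its $p$-completion. A spectrum $Y$ is of
finite type if it is bounded below and each $\pi_kY$ is a finitely
generated $\mathbb{Z}_{(p)}$-module. In this case $Y\otimes S_p$ is the
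$p$-completion of $Y$, and $\pi_*Y\to\pi_*(Y\otimes S_p)$ is injective.
A ring spectrum is a monoid in the homotopy category. A graded group is
even if it vanishes in odd degrees.

Homology and cohomology have coefficients in $\F$. We write $Q_i\in\A$
for the Milnor primitive of degree $d_i+1$, and $H(Y;Q_i)$ for the
homology of $H_*Y$ with respect to $Q_i$. We put
\[ \E_i=E(Q_i,Q_{i+1},\ldots),\qquad \PP=\A\mm\E_0=H^*BP. \]
Let $\A(m)\subset\A$ be the usual finite sub-Hopf algebra, which
contains $Q_0,\ldots,Q_m$. Its image in $\PP$ is
$\PP(m)=\A(m)\mm E(Q_0,\ldots,Q_m)$, with dual
\[ \PP(m)_*=\F[\xi_1,\ldots,\xi_m]/
   (\xi_1^{p^m},\xi_2^{p^{m-1}},\ldots,\xi_m^p),\qquad |\xi_i|=d_i. \]
The algebras $\PP(m)$ and $\PP$ agree in degrees less than $2(p-1)p^m$.
An even $\A$-module is a $\PP$-module.

For a ring spectrum $R$, let $\iota:I\to S$ be the fiber of the unit and
let $\overline{R}=\Sigma I$. We write $I^s$ for the $s$th smash power,
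with $I^s=S$ for $s\le0$. The $R$-based Adams spectral sequence of $X$
is the spectral sequence of the tower $\{I^s\otimes X\}$, whose maps
apply $\iota$ to the first factor. Thus
$E_1^{s,t}(X)=\pi_{t-s}(R\otimes I^s\otimes X)$ for $s\ge0$.

\section{Admissible ring spectra and Smith's complex}
\label{sec:resolution}

This section collects the facts about ordinary spectra that we need. In
\S\ref{subsec:lines} we restate vanishing lines in terms of the Adams
tower. In \S\ref{subsec:admissible} we draw four consequences from
admissibility. In \S\ref{subsec:smith} we construct the complex $F$ and
its resolution.

\subsection{Vanishing lines}
\label{subsec:lines}

Let $R$ be a nonzero connective ring spectrum of finite type, and let
$\alpha>0$. We say that $X$ has a \emph{finite-page vanishing line of
slope $1/\alpha$} if there are $r$ and $c$ such that $E_r^{s,t}(X)=0$
for $t-s<\alpha s-c$.

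\begin{definition}
A spectrum $X$ satisfies $C(\alpha,r,c)$ if the map
\[ \pi_k(I^{s+r}\otimes X)\longrightarrow\pi_k(I^s\otimes X) \]
is zero whenever $s\ge0$ and $k<\alpha s-c$.
\end{definition}

The next lemma is a form of the main theorem of \cite{HPS}. We include
the argument because we need to keep track of the constants.

\begin{lemma}
\label{lem:generic}
\begin{enumerate}
\item If $X$ is connective and satisfies $C(\alpha,r,c)$ with $c\ge0$,
then $E_{r+1}^{s,t}(X)=0$ for $t-s<\alpha(s-r)-c$.
\item If $X$ is finite and $E_{r+1}^{s,t}(X)=0$ for $t-s<\alpha s-c$,
then $X$ satisfies $C(\alpha,r,c)$.
\item The condition $C(\alpha,r,c)$ passes to retracts and filtered
colimits. If $X$ satisfies it, then $\Sigma^eX$ satisfies
$C(\alpha,r,c-e)$. If $X'\to X\to X''$ is a cofiber sequence in which
$X'$ satisfies $C(\alpha,r',c)$ and $X''$ satisfies $C(\alpha,r'',c)$,
then $X$ satisfies $C(\alpha,r'+r'',c)$.
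\end{enumerate}
\end{lemma}

\begin{proof}
Let $D^s_k$ be the image of
$\pi_k(I^{s+r}\otimes X)\to\pi_k(I^s\otimes X)$. The derived exact couple
gives exact sequences
\[ D_k^{s+1}\longrightarrow D_k^{s}\longrightarrow
   E_{r+1}^{s+r,s+r+k}\longrightarrow D^{s+r+1}_{k-1}. \]
This implies (1), since for connective $X$ we also have $D^s_k=0$ when
$s$ and $k$ are negative.

Under the hypothesis of (2), let $k<\alpha s-c$. Then
$D_k^{s'+1}\to D_k^{s'}$ is surjective for all $s'\ge s$. Since $\iota$
is zero in homology, every element of $D^s_k$ has infinite mod $p$ Adams
filtration in $I^s\otimes X$. This spectrum is of finite type, and hence
$D^s_k=0$.

For the last statement in (3), take an element of
$\pi_k(I^{s+r'+r''}\otimes X)$. Its image in $\pi_k(I^{s+r'}\otimes X)$
comes from $\pi_k(I^{s+r'}\otimes X')$, so it maps to zero in
$\pi_k(I^s\otimes X)$. The other statements are immediate.
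\end{proof}

In particular, the finite spectra with a finite-page vanishing line of a
given slope form a thick subcategory.

\subsection{Admissible ring spectra}
\label{subsec:admissible}

\begin{definition}
A connective ring spectrum $R$ of finite type is \emph{admissible of
height $n$} if the $\A$-module $H^*R$ is nonzero and has a finite
filtration whose quotients are even suspensions of $\A\mm\A(n)$.
\end{definition}

\begin{example}
\label{ex:admissible}
At $p=2$ we have $H^*ko\cong\A\mm\A(1)$ and $H^*\tmf\cong\A\mm\A(2)$
(see \cite{Mathew}). At any prime we have
\[ H^*BP\langle n\rangle\cong\A\mm E(Q_0,\ldots,Q_n)\cong
   \A\otimes_{\A(n)}\PP(n). \]
Filtering $\PP(n)$ by degree, we see that $BP\langle n\rangle$ is
admissible of height $n$, with any of its ring structures.
\end{example}

From now on $R$ is admissible of height $n$.

\begin{lemma}
\label{lem:admissible}
Let $Y$ be a spectrum of finite type.
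\begin{enumerate}
\item For $0\le i\le n$, the group $H(R;Q_i)$ is even and the class of
the unit in it is nonzero.
\item The module $H^*(R\otimes Y)$ is free over $\E_{n+1}$.
\item If $H^*Y$ is even and free over $\PP(n)$, then $\pi_*(R\otimes Y)$
is even.
\item If $H^*Y$ is free over $\A(n)$, then $R\otimes Y$ is a wedge of
suspensions of $H\F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar\xi_k$ and $\bar\tau_k$ be the conjugate Milnor generators of
the dual Steenrod algebra. For $p=2$ we mean $\bar\xi_k=\zeta_k^2$ and
$\bar\tau_k=\zeta_{k+1}$, where $\zeta_k$ is the conjugate generator of
degree $2^k-1$. The dual of $\A\mm\A(n)$ is a free module over
\[ \Lambda=\F[\bar\xi_1^{\,p^n},\bar\xi_2^{\,p^{n-1}},\ldots,
   \bar\xi_n^{\,p},\bar\xi_{n+1},\bar\xi_{n+2},\ldots] \]
on the square-free monomials in the $\bar\tau_k$ with $k>n$. For
$i\le n$, the derivation $Q_i$ is $\Lambda$-linear and sends $\bar\tau_k$
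to $\pm\bar\xi_{k-i}^{\,p^i}$. These elements are powers of distinct
polynomial generators of $\Lambda$. Thus we have the Koszul complex of a
regular sequence, whose homology is a nonzero quotient of $\Lambda$.
Since $Q_i$ has odd degree, the long exact sequences of the filtration
show that $H(R;Q_i)$ is even and nonzero. It is a ring, so its unit is
nonzero. This proves (1).

By the same description, $\E_{n+1}\to\A\mm\A(n)$ is injective. Hence the
module coalgebra $\A\mm\A(n)$ is free over $\E_{n+1}$ by
\cite[Thm.~4.4]{MM}. Freeness is preserved by extensions and by tensoring
with $H^*Y$, and we obtain (2).

The module $H^*(R\otimes Y)$ has a finite filtration by even suspensions
of
\[ (\A\mm\A(n))\otimes H^*Y\cong\A\otimes_{\A(n)}H^*Y. \]
In case (3) this is a sum of even suspensions of
$\A\mm E(Q_0,\ldots,Q_n)$. So the mod $p$ Adams $E_2$-page of
$R\otimes Y$ lies in even stems. In case (4) it is a free $\A$-module,
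and so is $H^*(R\otimes Y)$.
\end{proof}

\subsection{A resolution of Smith's complex}
\label{subsec:smith}

The following construction is due to J.~Smith (see \cite[\S4]{HS} and
\cite[Appendix~C]{Ravenel}). We derive the version that we need from
standard facts about the Steinberg module.

\begin{lemma}
\label{lem:smith}
For every $m\ge1$ there is a nonzero connective finite spectrum whose
cohomology is even and free over $\PP(m)$.
\end{lemma}

\begin{proof}
Put $q=p^m$ and $V=\widetilde{H}^*\mathbb{CP}^q$. We regard
$\PP(m)$-modules as representations of the finite group scheme
$G={\rm Spec}\,\PP(m)_*$. The coaction sends the generator $x\in V$ to
$\sum_i x^{p^i}\otimes\xi_i$, so every $\xi_i$ is a matrix coefficient of
$V$. Hence $G$ is a closed subgroup scheme of the $m$th Frobenius kernel
of $SL(V)$.

Let $L$ be the simple $GL(V)$-module of highest weight
$\lambda=(q-1)\cdot(q-1,\ldots,1,0)$. Its restriction to $SL(V)$ is the
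$m$th Steinberg module. So $L$ is a tilting module, and it is projective
over the $m$th Frobenius kernel \cite[II.3.18 and II.10.2]{Jantzen}.
Therefore $L$ is projective over $G$, that is, free over $\PP(m)$.

The indecomposable tilting module attached to a $p$-regular partition of
$\ell$ with at most $\dim V$ parts is a summand of $V^{\otimes\ell}$
\cite[\S4]{BK}. This applies to $L$, since the parts of $\lambda$ are
distinct. The map
$\F[\Sigma_\ell]\to{\rm End}_{GL(V)}(V^{\otimes\ell})$ is surjective
\cite[\S4]{DCP}. Thus the projection onto $L$ lifts to an idempotent of
$\F[\Sigma_\ell]$. It lifts further to an idempotent of
$\mathbb{Z}_{(p)}[\Sigma_\ell]$, because $\mathbb{Q}$ is a splitting field
for $\Sigma_\ell$. The corresponding retract of
$(\Sigma^\infty\mathbb{CP}^q)^{\otimes\ell}$ has cohomology $L$.
\end{proof}

We take $m=n+2$ and fix such a spectrum $F$. It does not depend on $R$.
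We put
\[ \delta=2(p-1)p^{n+2}, \]
and note that $\delta\ge2d+1$.

\begin{proposition}
\label{prop:resolution}
There are cofiber sequences of spectra of finite type
\[ F^a\longrightarrow W^a\longrightarrow F^{a+1}\qquad(a\ge0) \]
with $F^0=F$ and the following properties.
\begin{enumerate}
\item They induce short exact sequences in homology.
\item The spectrum $F^a$ is $a\delta$-connective, and
$W^a\simeq\Sigma^{a\delta}BP\otimes T^a$, where $T^a$ is a connective
wedge of spheres of finite type.
\item The map $R\otimes F^a\to R\otimes W^a$ is a split monomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $F^a$ is $a\delta$-connective and of finite type, and that
$H^*F^a$ is even and free over $\PP(m)$. Then $F^a$ has only even cells,
so each element of a $\PP(m)$-basis of $H^*F^a$ lifts to $BP^*F^a$. These
lifts define a map $F^a\to W^a$, with $W^a$ as in (2), which induces the
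surjection
\[ \PP\otimes_{\PP(m)}H^*F^a\longrightarrow H^*F^a. \]
Let $F^{a+1}$ be the cofiber. Its cohomology is the kernel of a
surjection of even free $\PP(m)$-modules, so it is even and free over
$\PP(m)$. It vanishes below degree $(a+1)\delta$, since $\PP(m)$ and
$\PP$ agree below degree $\delta$. This gives (1) and (2) by induction.

The spectrum $\Sigma^{-1}F^{a+1}$ has only odd cells, and
$\pi_*(R\otimes F^a)$ is even by Lemma~\ref{lem:admissible}(3). Hence the
composite $\Sigma^{-1}F^{a+1}\to F^a\to R\otimes F^a$ is null. Using the
multiplication of $R$, we see that
$R\otimes\Sigma^{-1}F^{a+1}\to R\otimes F^a$ is null, which proves (3).
\end{proof}

\section{Chromatic layers of synthetic spectra}
\label{sec:synthetic}

Here we set up a chromatic resolution which retains the mod $p$ Adams
filtration. In \S\ref{subsec:synthetic} we recall synthetic spectra. In
\S\ref{subsec:layers} we define the layers and state the two
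propositions on which the proof of the main theorem rests.

\subsection{Synthetic spectra}
\label{subsec:synthetic}

Let $\Syn$ be the stable presentably symmetric monoidal
$\infty$-category of $p$-local $H\F$-synthetic spectra, and let $\nu$ be
the synthetic analogue functor from spectra to $\Syn$. We put
\[ \Sph^{k,\sigma}=\Sigma^{-\sigma}\nu S^{k+\sigma},\qquad
   \pi_{k,\sigma}U=[\Sph^{k,\sigma},U]. \]
We call $k$ the stem and $\sigma$ the filtration. The functor
$\Sigma^{-1}$ is given by tensoring with $\Sph^{-1,1}$. We use the
following facts, for which see \cite[\S4]{Pstragowski},
\cite[\S9 and Appendix~A]{BHS} and, for generation by spheres,
\cite{Lawson}.

\begin{enumerate}
\item[(S1)] The objects $\Sph^{k,\sigma}$ are compact generators. The
functor $\nu$ is symmetric monoidal and preserves sums. It preserves
those cofiber sequences which are short exact in homology.
\item[(S2)] There is an exact symmetric monoidal realization functor from
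$\Syn$ to spectra which is left inverse to $\nu$. It induces an
isomorphism $\pi_{k,\sigma}\nu Y\cong\pi_kY$ for $\sigma\le0$.
\item[(S3)] There is a map $\tau:\Sph^{0,-1}\to\Sph^{0,0}$, which realizes
to the identity, such that
$\pi_{k,\sigma}(\nu Y/\tau)\cong\Ext_{\A_*}^{\sigma,k+\sigma}(\F,H_*Y)$.
\item[(S4)] If $Y$ is bounded below and $p$-complete, then $\nu Y$ is
$\tau$-complete.
\end{enumerate}

\begin{lemma}
\label{lem:tau}
Let $U$ be $\tau$-complete. If $\pi_{k,\sigma'}(U/\tau)=0$ for all
$\sigma'\ge\sigma$, then $\pi_{k,\sigma}U=0$.
\end{lemma}

\begin{proof}
The maps $\tau:\pi_{k,\sigma'+1}U\to\pi_{k,\sigma'}U$ are surjective for
$\sigma'\ge\sigma$. Their inverse limit is zero by completeness and the
Milnor sequence.
\end{proof}

\begin{definition}
We write $U\ge_ib$ if $\pi_{k,\sigma}U=0$ whenever $k-d_i\sigma<b$.
\end{definition}

This condition is closed under extensions, retracts, sums and filtered
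colimits. Tensoring with $\Sph^{k,\sigma}$ adds $k-d_i\sigma$ to $b$.

We put $\B=\nu(BP\otimes S_p)$. It is an $\mathbb{E}_4$-algebra by
\cite{BM}, so we can form tensor products of $\B$-modules. Let
$v_0=p,v_1,v_2,\ldots$ be the Hazewinkel generators. They act as zero on
the homology of every $BP$-module. So $\nu$ preserves the cofiber
sequence
\[ BP\longrightarrow BP/v_j\longrightarrow\Sigma^{d_j+1}BP, \]
as well as its tensor product over $BP$ with any module. The boundary map
defines an element of $\pi_{d_j,1}\B$, which we again denote by $v_j$. By
induction on $i$ we obtain
\[ \B_i:=\B/(v_0,\ldots,v_{i-1})\simeq
   \nu\bigl(BP/(v_0,\ldots,v_{i-1})\otimes S_p\bigr), \]
where $\B_0=\B$.

Let $Y$ be a connective spectrum of finite type. Then $\B_i\otimes\nu Y$
is $\tau$-complete. The cohomology of $BP/(v_0,\ldots,v_{i-1})$ is
$\A\mm\E_i$. By (S3) and change of rings,
$\pi_{*,*}(\B_i\otimes\nu Y/\tau)$ is $\Ext_{\E_i}(H^*Y,\F)$, which is the
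cohomology of the Koszul complex
\begin{equation}
\label{eq:koszul}
 \Bigl(H_*Y\otimes\F[v_i,v_{i+1},\ldots],\ \sum_{j\ge i}v_jQ_j\Bigr).
\end{equation}
Here $H_kY$ has bidegree $(k,0)$ and $v_j$ has bidegree $(d_j,1)$.

\begin{lemma}
\label{lem:koszul}
Let $Y$ be a connective spectrum of finite type. Then
$\B_i\otimes\nu Y\ge_i0$ for all $i\ge0$, and
$\pi_{k,\sigma}(\B_{n+1}\otimes\nu R\otimes\nu Y)=0$ for $\sigma>0$.
\end{lemma}

\begin{proof}
Modulo $\tau$, the first statement follows from (\ref{eq:koszul}) and the
second from Lemma~\ref{lem:admissible}(2). Now apply
Lemma~\ref{lem:tau}.
\end{proof}

\subsection{The chromatic layers}
\label{subsec:layers}

We define $\B$-modules $\Gamma_i$ by $\Gamma_0=\B$ and the fiber
sequences
\[ \Gamma_{i+1}\longrightarrow\Gamma_i\longrightarrow v_i^{-1}\Gamma_i. \]

\begin{lemma}
\label{lem:cells}
The module $\Gamma_i$ is built by extensions and filtered colimits from
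the modules $\Sph^{k,\sigma}\otimes\B_i$ with
\[ (k,\sigma)=\sum_{j<i}(-a_jd_j-1,\ 1-a_j),\qquad a_j\ge1. \]
If $i\le n+1$, then these bidegrees satisfy $\sigma\le0$ and
$k-d_i\sigma\ge-c_0$.
\end{lemma}

\begin{proof}
For a $\B$-module $U$, the fiber of $U\to v_j^{-1}U$ is the colimit over
$a$ of the fibers of $v_j^a:U\to\Sph^{-ad_j,-a}\otimes U$. The successive
quotients are $\Sph^{-ad_j-1,1-a}\otimes U/v_j$ for $a\ge1$. The first
statement follows by induction on $i$. For the second, we note that
\[ (-ad_j-1)-d_i(1-a)=(a-1)(d_i-d_j)-(d_j+1)\ge-(d_j+1) \]
for $j<i$.
\end{proof}

To compare different $\B$-modules along maps that need not be
$\B$-linear, we describe these constructions by functors on $\Syn$. Let
$C_i:\Syn\to\Syn$ be the fiber of Bousfield localization with respect to
$\bigoplus_{j<i}v_j^{-1}\B$. In particular, $C_0$ is the identity. We
define exact functors $M_0,\ldots,M_n$ by the cofiber sequences
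\[ C_{i+1}\longrightarrow C_i\longrightarrow M_i, \]
and we put $M_{n+1}=C_{n+1}$.

\begin{lemma}
\label{lem:modules}
There are equivalences $C_i(\B\otimes U)\simeq\Gamma_i\otimes U$, natural
in $U\in\Syn$. Hence
$M_i(\B\otimes U)\simeq v_i^{-1}\Gamma_i\otimes U$ for $0\le i\le n$.
\end{lemma}

\begin{proof}
Let $j<i$. We have $\B\otimes\B_i\simeq\nu BP\otimes\B_i\ge_i0$ by
Lemma~\ref{lem:koszul}. Multiplication by $v_j$ on the first factor lowers
$k-d_i\sigma$ by $d_i-d_j>0$, so it is locally nilpotent on homotopy
groups. Thus $v_j^{-1}\B\otimes\B_i=0$. By Lemma~\ref{lem:cells},
$\Gamma_i\otimes U$ is acyclic for $\bigoplus_{j<i}v_j^{-1}\B$.

The cofiber of $\Gamma_i\otimes U\to\B\otimes U$ is a finite extension of
the objects $v_j^{-1}\Gamma_j\otimes U$ with $j<i$. Each of them is a
$v_j^{-1}\B$-module, so this cofiber is local.
\end{proof}

\begin{proposition}
\label{prop:bounds}
Let $Y$ be a connective spectrum of finite type.
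\begin{enumerate}
\item We have $M_i(\B\otimes\nu Y)\ge_i-c_0$ for $0\le i\le n+1$.
\item We have $\pi_{k,\sigma}M_{n+1}(\B\otimes\nu R\otimes\nu Y)=0$ for
$\sigma>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Inverting $v_i$ preserves the condition $\ge_ib$, because $v_i$ has
bidegree $(d_i,1)$. Both statements now follow from
Lemmas~\ref{lem:koszul}, \ref{lem:cells} and~\ref{lem:modules}.
\end{proof}

We write $\iota:\I\to\Sph^{0,0}$ for the fiber of the unit of $\nu R$. It
realizes to $\iota:I\to S$. The unit of $R$ is injective in homology, so
(S1) gives
\begin{equation}
\label{eq:powers}
 \I^j\simeq\Sph^{-j,j}\otimes\nu(\overline{R}^{\otimes j}).
\end{equation}

\begin{proposition}
\label{prop:split}
For $0\le i\le n$, the map
$v_i^{-1}\Gamma_i\to v_i^{-1}\Gamma_i\otimes\nu R$ induced by the unit of
$R$ is a split monomorphism.
\end{proposition}

The proof is postponed to \S\ref{sec:proof}. Together with
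Lemma~\ref{lem:modules}, the proposition gives the following corollary.

\begin{corollary}
\label{cor:null}
For $0\le i\le n$ and $U\in\Syn$, the map
$M_i(\I\otimes\B\otimes U)\to M_i(\B\otimes U)$ induced by $\iota$ is null.
\end{corollary}

\section{Vanishing lines on a finite page}
\label{sec:main}

We now prove the theorems stated in the introduction. In
\S\ref{subsec:towers} we give a lemma which compares two towers with no
loss in the page. In \S\ref{subsec:vanishing} we apply it to each
chromatic layer. In \S\ref{subsec:sharp} we show that the slope cannot be
improved.

\subsection{Comparison of towers}
\label{subsec:towers}

\begin{lemma}
\label{lem:towers}
Let $h$ be a homological functor from $\Syn$ to abelian groups, let
$t\ge0$, and let
\[ G_{a+1}\stackrel{g}{\longrightarrow}G_a\longrightarrow W_a
   \qquad(0\le a\le t) \]
be cofiber sequences. We assume the following for $0\le a,j\le t$.
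\begin{enumerate}
\item The map $\iota:h(\I^{j+1}\otimes W_a)\to h(\I^j\otimes W_a)$ is zero.
\item The map $g:h(\Sigma^{-1}\nu R\otimes\I^j\otimes G_{a+1})\to
h(\Sigma^{-1}\nu R\otimes\I^j\otimes G_a)$ is zero.
\item The group $h(G_{t+1})$ is zero.
\end{enumerate}
Then $\iota:h(\I^{t+1}\otimes G_0)\to h(\I^t\otimes G_0)$ is zero.
\end{lemma}

\begin{proof}
We show by induction on $j$ that
$\iota:h(\I^{j+1}\otimes G_a)\to h(\I^j\otimes G_a)$ is zero when $a+j=t$.
Take $x\in h(\I^{j+1}\otimes G_a)$. By (1), the image of $\iota x$ in
$h(\I^j\otimes W_a)$ is zero. So $\iota x=gy$ for some
$y\in h(\I^j\otimes G_{a+1})$.

If $j=0$, then $y=0$ by (3). If $j>0$, then $\iota y=0$ by induction. In
this case $y=\partial z$ for some
$z\in h(\Sigma^{-1}\nu R\otimes\I^{j-1}\otimes G_{a+1})$, where $\partial$
is induced by $\Sigma^{-1}\nu R\to\I$. By (2) we obtain
$\iota x=g\partial z=\partial gz=0$.
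\end{proof}

\subsection{The vanishing theorem}
\label{subsec:vanishing}

\begin{proposition}
\label{prop:F}
For every connective finite spectrum $X$, the spectrum $F\otimes X$
satisfies $C(d,n+1,c_0)$.
\end{proposition}

\begin{proof}
We fix $s\ge0$ and $k<ds-c_0$. We put $\sigma=s+n+1$ and
\[ h_i=\pi_{k,\sigma}\circ M_i\qquad(0\le i\le n+1). \]

First, we lift the resolution of Proposition~\ref{prop:resolution} to
$\Syn$. Put $X_p=X\otimes S_p$ and
\[ F_a=\Sigma^{-a}\nu(F^a\otimes X_p),\qquad
   W_a=\Sigma^{-a}\nu(W^a\otimes X_p). \]
By (S1) we have cofiber sequences $F_{a+1}\to F_a\to W_a$, and
\[ W_a\simeq\Sph^{a\delta-a,a}\otimes\B\otimes\nu(T^a\otimes X). \]
The map $\nu R\otimes F_a\to\nu R\otimes W_a$ is a split monomorphism, so
$\nu R\otimes F_{a+1}\to\nu R\otimes F_a$ is null. For $0\le i\le n+1$ we
have $\delta-1-d_i\ge d$. Hence Proposition~\ref{prop:bounds}(1) and
(\ref{eq:powers}) give
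\begin{equation}
\label{eq:W}
 M_iW_a\ge_i ad-c_0,\qquad
 M_i(\nu R\otimes\I^j\otimes W_a)\ge_i ad-c_0-j(d+1).
\end{equation}

Next, we truncate the tower. By (\ref{eq:W}) and
Proposition~\ref{prop:resolution}(2), we can choose $N>\sigma$ such that
\begin{equation}
\label{eq:N}
 h_i(\nu R\otimes\I^j\otimes W_N)=0,\qquad
 \pi_k(I^s\otimes\Sigma^{-N}F^N\otimes X_p)=0
\end{equation}
for $0\le i\le n+1$ and $0\le j\le\sigma$. For $0\le a\le N$, let $G_a$ be
the cofiber of $F_N\to F_a$. We have $G_N=0$ and cofiber sequences
$G_{a+1}\to G_a\to W_a$. Thus $M_iG_a\ge_iad-c_0$ by (\ref{eq:W}). Since
$k<ds-c_0$, this implies
\begin{equation}
\label{eq:G}
 h_i(G_a)=0\quad\mbox{for $s\le a\le N$},\qquad h_{n+1}(G_0)=0.
\end{equation}
The object $\nu R\otimes F_N$ is a retract of $\nu R\otimes W_N$. So
(\ref{eq:N}) shows that the map
\begin{equation}
\label{eq:onto}
 h_i(\Sigma^{-1}\nu R\otimes\I^j\otimes F_a)\longrightarrow
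 h_i(\Sigma^{-1}\nu R\otimes\I^j\otimes G_a)
\end{equation}
is surjective for $0\le i\le n+1$ and $0\le j\le\sigma$.

Now let $0\le i\le n$ and $s\le t<\sigma$. We apply
Lemma~\ref{lem:towers} to $h_i$. Its first hypothesis holds by
Corollary~\ref{cor:null}. The second holds because (\ref{eq:onto}) is
surjective and $\nu R\otimes F_{a+1}\to\nu R\otimes F_a$ is null. The third
holds by (\ref{eq:G}). We conclude that
\begin{equation}
\label{eq:periodic}
 \iota:h_i(\I^{t+1}\otimes G_0)\longrightarrow h_i(\I^t\otimes G_0)
 \quad\mbox{is zero.}
\end{equation}

We turn to the last layer. Let $0\le j<s$. By (\ref{eq:onto}), the group
$h_{n+1}(\Sigma^{-1}\nu R\otimes\I^j\otimes G_0)$ is a subquotient of
\[ h_{n+1}(\Sigma^{-1}\nu R\otimes\I^j\otimes W_0)\cong
   \pi_{k+j+1,\,\sigma-j-1}M_{n+1}\bigl(\B\otimes\nu R\otimes
   \nu(\overline{R}^{\otimes j}\otimes T^0\otimes X)\bigr). \]
This is zero by Proposition~\ref{prop:bounds}(2), since $\sigma-j-1>0$.
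Hence the maps
$h_{n+1}(\I^{j+1}\otimes G_0)\to h_{n+1}(\I^j\otimes G_0)$ are injective
for $j<s$. By (\ref{eq:G}) we obtain
\begin{equation}
\label{eq:torsion}
 \pi_{k,\sigma}C_{n+1}(\I^s\otimes G_0)=h_{n+1}(\I^s\otimes G_0)=0.
\end{equation}

Finally, take $x\in\pi_k(I^\sigma\otimes F\otimes X_p)$. By
(\ref{eq:powers}) and (S2), it is the realization of an element of
$\pi_{k,\sigma}(\I^\sigma\otimes F_0)$. Let
$x_0\in\pi_{k,\sigma}(\I^\sigma\otimes G_0)$ be the image of that element.
Suppose that we have constructed
$x_i\in\pi_{k,\sigma}C_i(\I^{\sigma-i}\otimes G_0)$ for some $i\le n$. By
(\ref{eq:periodic}), the element $\iota x_i$ maps to zero in
$h_i(\I^{\sigma-i-1}\otimes G_0)$. So it lifts to an element
\[ x_{i+1}\in\pi_{k,\sigma}C_{i+1}(\I^{\sigma-i-1}\otimes G_0). \]
The element $x_{n+1}$ maps to $\iota^{n+1}x_0$, and it is zero by
(\ref{eq:torsion}). After realization, this says that
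$\iota^{n+1}x\in\pi_k(I^s\otimes F\otimes X_p)$ comes from
$\pi_k(I^s\otimes\Sigma^{-N}F^N\otimes X_p)$. That group is zero by
(\ref{eq:N}). Since
$\pi_k(I^s\otimes F\otimes X)\to\pi_k(I^s\otimes F\otimes X_p)$ is
injective, the proposition follows.
\end{proof}

\begin{theorem}
\label{thm:main}
There are integers $r$ and $c$, depending only on $p$ and $n$, such that
\[ E_r^{s,t}(X)=0\qquad\mbox{for}\quad t-s<(2p^{n+1}-2)s-c \]
for every admissible ring spectrum $R$ of height $n$ and every connective
spectrum $X$.
\end{theorem}

\begin{proof}
Consider the finite spectra $Y$ for which there are $r'$ and $c'\ge0$ such
that $Y\otimes X$ satisfies $C(d,r',c')$ for all admissible $R$ of height
$n$ and all connective finite $X$. They form a thick subcategory by
Lemma~\ref{lem:generic}(3), and it contains $F$ by
Proposition~\ref{prop:F}.

The spectrum $F$ is nonzero and has only even cells, so it has type $0$.
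By the thick subcategory theorem \cite[Thm.~7]{HS}, a finite spectrum of
type $h$ generates the thick subcategory of all finite spectra of type at
least $h$. Hence our subcategory contains $S$.

Every connective spectrum is a filtered colimit of connective finite
spectra. Thus all connective spectra satisfy $C(d,r',c')$ with the same
$r'$ and $c'$, and Lemma~\ref{lem:generic}(1) completes the proof.
\end{proof}

\subsection{The least slope for a finite spectrum}
\label{subsec:sharp}

We recall the complexes used in the proof of the periodicity theorem
(\cite[\S4]{HS}, \cite[Ch.~6]{Ravenel}). For every $e\ge1$ there is a
finite ring spectrum $V_e$ of type $e$ with the following properties.
\begin{enumerate}
\item[(V1)] The module $H^*V_e$ is free over $\A(e-1)$.
\item[(V2)] The $E_2$-page of the mod $p$ Adams spectral sequence of
$V_e$ has a vanishing line of slope $1/d_e$.
\item[(V3)] For some $\ell>0$ there is a non-nilpotent element
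$v\in\pi_{\ell d_e}V_e$ of mod $p$ Adams filtration at least $\ell$.
\end{enumerate}
One takes the endomorphism ring of a complex which is strongly type $e$
in the sense of \cite{Ravenel}. Property (V1) follows from the vanishing
of its Margolis homology groups, by \cite{AM} and \cite{MP}.

\begin{theorem}
\label{thm:sharp}
Let $R$ be admissible of height $n$, let $X$ be a finite spectrum of type
$h$, and put $e=\max(h,n+1)$. Then $X$ has a finite-page vanishing line
of slope $1/\alpha$ if and only if $\alpha\le2p^e-2$.
\end{theorem}

\begin{proof}
Since $e-1\ge n$, each $R\otimes I^s\otimes V_e$ is a wedge of suspensions
of $H\F$ by (V1) and Lemma~\ref{lem:admissible}(4). As $\iota$ is zero in
homology, the tower $\{I^s\otimes V_e\}$ is a mod $p$ Adams tower. So the
$R$-based and the mod $p$ Adams spectral sequences of $V_e$ agree from the
$E_2$-page on, and they define the same filtration.

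If $h\le n+1$, then $X$ has a finite-page vanishing line of slope $1/d_e$
by Theorem~\ref{thm:main}, applied to a suspension of $X$. If $h>n+1$,
then $X$ lies in the thick subcategory generated by $V_e$, and the same
conclusion follows from (V2) and Lemma~\ref{lem:generic}.

Conversely, suppose that $X$ has a finite-page vanishing line of slope
$1/\alpha$. The spectrum $V_e$ lies in the thick subcategory generated by
$X$, so it satisfies $C(\alpha,r,c)$ for some $r$ and $c$ by
Lemma~\ref{lem:generic}. By (V3), the nonzero element $v^j$ lifts to
$\pi_{j\ell d_e}(I^{j\ell}\otimes V_e)$. Hence
$j\ell d_e\ge\alpha(j\ell-r)-c$ for all large $j$, and $\alpha\le d_e$.
\end{proof}

By Example~\ref{ex:admissible}, the theorem applies to $\tmf$ with $p=2$
and $n=2$.

\begin{corollary}
\label{cor:tmf}
Let $X$ be a $2$-local finite spectrum of type at most $3$, for example
the sphere or the spectrum $Z$ of \cite{BE}. The $\tmf$-based Adams
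spectral sequence of $X$ has a finite-page vanishing line of slope $1/14$,
and none of smaller slope. In particular, it has one of slope $1/13$, and
\cite[Conj.~9.4.2]{BBBCX} holds.
\end{corollary}

In the same way, the least slope for the sphere is $1/6$ for $ko$ at the
prime $2$, and $1/(2p^{n+1}-2)$ for $BP\langle n\rangle$ at any prime.

\section{Proof of Proposition~\ref{prop:split}}
\label{sec:proof}

It remains to prove the splitting used in \S\ref{subsec:layers}. We fix
$i$ with $0\le i\le n$ and put
\[ U=v_i^{-1}\B\otimes\nu R,\qquad
   U_1=\B_i\otimes_{\B}U=v_i^{-1}\B_i\otimes\nu R. \]
In \S\ref{subsec:even} we study the homotopy groups of $U_1$. In
\S\ref{subsec:basis} we use them to show that $U$ becomes a free
$v_i^{-1}\B$-module after tensoring with $\Gamma_i$.

\subsection{The homotopy groups of $U_1$}
\label{subsec:even}

We say that a synthetic spectrum is even if its homotopy groups vanish in
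odd stems. By Lemma~\ref{lem:admissible}(1), we can choose a homogeneous
basis $\{y_\beta\}$ of $H(R;Q_i)$ which contains the class of the unit.
The degrees $e_\beta$ of its elements are even and non-negative, and each
degree occurs finitely many times.

\begin{lemma}
\label{lem:even}
\begin{enumerate}
\item The group $\pi_{*,*}(U_1/\tau)$ is a free module over
$\F[v_i^{\pm1},v_{i+1},\ldots]$. It has a basis $\{\tilde y_\beta\}$ which
contains the unit, with $\tilde y_\beta$ in bidegree $(e_\beta,0)$.
\item The synthetic spectrum $U_1$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
We filter the complex (\ref{eq:koszul}) for $Y=R$ by the powers of the
ideal $(v_{i+1},v_{i+2},\ldots)$. The cohomology of the associated graded
complex is
\begin{equation}
\label{eq:graded}
 \Ext_{E(Q_i)}(H^*R,\F)\otimes\F[v_{i+1},v_{i+2},\ldots],
\end{equation}
and we have $\Ext^f_{E(Q_i)}(H^*R,\F)\cong H(R;Q_i)\cdot v_i^f$ for $f>0$.

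After we invert $v_i$, the filtration is still finite in each bidegree
$(k,\sigma)$, since $k-d_i\sigma$ bounds the number of factors $v_j$ with
$j>i$. The group (\ref{eq:graded}) becomes
$H(R;Q_i)\otimes\F[v_i^{\pm1},v_{i+1},\ldots]$. It lies in even stems, so
the spectral sequence of the filtration collapses. Lifts of the $y_\beta$
therefore form a basis, and we may lift the unit to the unit. This proves
(1).

Before we invert $v_i$, a class of (\ref{eq:graded}) in an odd stem has
$f=0$. Its bidegree thus satisfies $k\ge d_{i+1}\sigma$. By
Lemma~\ref{lem:tau},
\[ \pi_{k,\sigma}(\B_i\otimes\nu R)=0
   \qquad\mbox{for odd $k$ with $k<d_{i+1}\sigma$}. \]
Multiplication by a large power of $v_i$ carries every class in an odd
stem into this region. This proves (2).
\end{proof}

\subsection{Construction of the splitting}
\label{subsec:basis}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
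For $a\ge1$, put $U_a=U/(v_0^a,\ldots,v_{i-1}^a)$, and let
$\widehat U=\lim_aU_a$ be the completion of $U$. For $i=0$ we have
$\widehat U=U_1=U$. The element $v_i$ acts invertibly on $\widehat U$. The
completion map $U\to\widehat U$ becomes an equivalence after applying
$\B_i\otimes_{\B}(-)$. By Lemma~\ref{lem:cells}, it also becomes an
equivalence after applying $\Gamma_i\otimes_{\B}(-)$.

The fiber of $U_{a+1}\to U_a$ is a finite extension of objects
$\Sph^{k,\sigma}\otimes U_1$ with $k$ even. By Lemma~\ref{lem:even}(2), all
the $U_a$ are even and the maps $U_{a+1}\to U_a$ are surjective on
homotopy groups. Since $U_1$ and $U_1/\tau$ are both even, the composite
\[ \pi_{*,*}\widehat U\longrightarrow\pi_{*,*}U_1\longrightarrow
   \pi_{*,*}(U_1/\tau) \]
is surjective. We lift the elements $\tilde y_\beta$ to
$\pi_{*,*}\widehat U$, lifting the unit to the unit. They define a map of
$\B$-modules
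\[ \phi:\bigoplus_\beta\Sph^{e_\beta,0}\otimes v_i^{-1}\B
   \longrightarrow\widehat U. \]
Let $K$ be the cofiber of $\B_i\otimes_{\B}\phi$. By
Lemma~\ref{lem:even}(1) we have $K/\tau=0$. So
$\tau:\pi_{k,\sigma+1}K\to\pi_{k,\sigma}K$ is always an isomorphism. We
claim that $K=0$.

Suppose that $i\ge1$. We have $K\ge_i0$ by Lemma~\ref{lem:koszul}. Since
$d_i>0$, the group $\pi_{k,\sigma}K$ vanishes for fixed $k$ and large
$\sigma$. Hence it vanishes for all $\sigma$.

Suppose that $i=0$. For a connective spectrum $Y$ of finite type, each
group $\pi_{k,\sigma}(\B\otimes\nu Y)$ is a finitely generated
$\mathbb{Z}_p$-module. This holds for $\sigma\le0$ by (S2), and then for all
$\sigma$ because the groups in (S3) are finite. For fixed $k$,
multiplication by $v_0$ is an isomorphism on these groups when $\sigma$ is
large, since $\B_1\otimes\nu Y\ge_10$. So the homotopy groups of
$v_0^{-1}\B\otimes\nu Y$ are finitely generated as well. The source and
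the target of $\phi$ are of this form, and hence each $\pi_{k,\sigma}K$ is a
finitely generated $\mathbb{Z}_p$-module. The element $p=\pm\tau v_0$ acts
invertibly on it, so it is zero.

This proves the claim. By Lemma~\ref{lem:cells}, the map
$\Gamma_i\otimes_{\B}\phi$ is an equivalence, and we obtain
\[ \bigoplus_\beta\Sph^{e_\beta,0}\otimes v_i^{-1}\Gamma_i\ \simeq\
   \Gamma_i\otimes_{\B}\widehat U\ \simeq\
   v_i^{-1}\Gamma_i\otimes\nu R. \]
On the summand indexed by the unit, this equivalence restricts to the map
induced by the unit of $R$. That map is therefore a split monomorphism.
\end{proof}

\end{document}
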